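# Coherence resonance near a subcritical Hopf bifurcation with delayed feedback: exact bounds, the control law and its reversal at long delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the amplitude equation of the noisy generalized Van der Pol oscillator with time-delayed feedback, without any closure approximation. For short delay we prove that coherence resonance occurs if and only if the Hopf bifurcation is subcritical. Its strength lies between explicit bounds and grows strictly as the feedback moves the system towards the saddle-node of cycles. For arbitrary delay we prove that feedback too weak to create a limit cycle cannot remove the resonance of the spectral peak. For weak feedback, suppression of coherence turns into enhancement at a delay that is logarithmic in the feedback strength.

> Noise can make a damped oscillator ring more regularly, and delayed feedback can tune this effect. Experiments and approximate theories suggest a rule that is periodic in the delay: one feedback phase enhances the resonance and the opposite phase suppresses it. Here we establish in what sense this rule is exact and where it fails. For short delay it holds at every noise level, although the suppression is never complete. For long delay and weak feedback, every phase increases the coherence.

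## I. Introduction

Coherence resonance, a maximum of regularity at nonzero noise intensity, was first studied in excitable systems [1]. Ushakov et al. [2] found it near a subcritical Hopf bifurcation and contrasted this with the supercritical case. It was later linked to stochastic bifurcations of the generalized Van der Pol oscillator [3].

For this oscillator, with period $T$, Semenov et al. [4] reported enhancement by feedback with delay $\tau=(n+\frac34)T$, suppression for $\tau=(n+\frac14)T$, and no effect for $\tau=nT/2$. Their evidence consists of simulations, a circuit experiment and the shift of the deterministic bifurcation points at short delay.

The closest theory is that of Geffert et al. [5]. It approximates distributions and spectra by center manifold reduction and statistical linearization, and finds a weak resonance even without bimodality. For linear and mean-field models, the dependence of the correlation time on short and long delays is known [6], as are the echoes in the correlation function [7]. Recent work on the generalized Van der Pol oscillator remains numerical [8]. We know of no proof of either the resonance or the control rule for the nonlinear model.

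In this work we prove both for short delay (Results 1 and 2). We then drop the short-delay approximation, locate the delay at which the rule reverses (Result 3), and show that the resonance survives at all delays (Result 4).

Several of our tools are known. These are the Poisson equation for relaxation times [9], the variance bound on correlation times [10], reflection coupling [11], and the estimation of covariances by resampling the noise [12].

## II. Model

The oscillator of Ref. [4] is

$$\ddot x-(\varepsilon+\mu x^2-x^4)\dot x+\omega_0^2x=\sqrt{2D}\,\xi(t)+K[x(t-\tau)-x(t)],\tag{1}$$

with unit Gaussian white noise $\xi$ and $K\ge0$. Put $k=K/2\omega_0$ and $x=ze^{i(\omega_0+k)t}+\text{c.c.}$ Averaging over the fast period, while keeping the delayed amplitude, gives

$$dz=\big[g(|z|^2)z+\kappa z(t-\tau)\big]dt+\sqrt{2Q}\,dW,\qquad g(u)=\lambda+su-u^2 .\tag{2}$$

Here $W$ is a standard planar Wiener process, and

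$$\lambda=\frac\varepsilon2,\quad s=\frac\mu2,\quad Q=\frac{D}{8\omega_0^2},\quad \kappa=ke^{i\beta},\quad \beta=-\frac\pi2-(\omega_0+k)\tau .$$

Averaging is the usual approximation for amplitude rates much smaller than $\omega_0$. All our results are statements about Eq. (2), in which we treat $\beta$ and $\tau$ as independent. The normal form of Ref. [5] takes exactly this form in a rotating frame.

Write $u=|z|^2$. In a stationary state, Itô's formula for $u^n$ and Hölder's inequality for the delayed term give

$$-\langle (g(u)+k)u^n\rangle\le 2nQ\langle u^{n-1}\rangle .\tag{3}$$

All moments are therefore bounded uniformly in $\tau$ and $\beta$. The same estimate for time averages yields a stationary solution with finite moments, by the Krylov–Bogoliubov argument. A delay equation with one-sided Lipschitz drift and nondegenerate additive noise has at most one stationary law [13]. This law is thus unique and rotation invariant.

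We measure coherence by

$$C(t)=\langle z(t)z^*(0)\rangle,\qquad \Theta=\frac1{C(0)}\int_0^\infty|C|\,dt,\qquad P=\frac{\sup_\Omega S(\Omega)}{4Q},$$

where $S$ is the Fourier transform of $C$. After averaging over the carrier, the correlation time of Ref. [4] is $t_{cor}=2\Theta/\pi$. The quantity $P$ is the noise-normalized spectral peak studied in Ref. [5]. A measure shows *coherence resonance* if at some $Q>0$ it exceeds its values at both weak and strong noise.

## III. Noise-free system

Let $s>0$ and define

$$U=u(t)+k\int_{t-\tau}^tu\,dt',\qquad b=-\Big(\lambda+\frac{s^2}4+k\Big).$$

For $Q=0$, Eq. (2) gives $\dot U\le2(g+k)u\le-2bu$. Hence the focus attracts all trajectories, for every delay, if

$$b>0,\qquad\text{that is,}\qquad \varepsilon+\mu^2/8+K/\omega_0<0 .\tag{4}$$

If $b\le0$, a periodic orbit with $g(u)+k=0$ exists at $\beta=0$. So Eq. (4) is exactly the condition that no choice of delay and phase produces self-sustained oscillations. It holds for the values $\varepsilon=-0.06$, $\mu=0.5$, $K=0.024$, $\omega_0=1$ of Ref. [4].

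Under this condition the linearized equation has the transfer function

$$H(\Omega)=\big(|\lambda|+i\Omega-\kappa e^{-i\Omega\tau}\big)^{-1},\qquad \operatorname{Re}H>0 .\tag{5}$$

Expansion in $\kappa$ shows that its impulse response has $L^1$ norm at most $1/(|\lambda|-k)$ and is positive when $\beta=0$.

The short-delay approximation of Ref. [4] replaces $z(t-\tau)$ by $z(t)$ and neglects $k\tau$. Apart from a rigid rotation, which leaves $|C|$ unchanged, the feedback then replaces $\varepsilon$ by

$$\varepsilon_\tau=\varepsilon-(K/\omega_0)\sin\omega_0\tau .$$

## IV. Noise-induced oscillations: short delay

In this section the feedback is absorbed into $\lambda=\varepsilon_\tau/2$. We assume that there is no periodic orbit, which means $\lambda<-s^2/4$ for $s>0$ and $\lambda<0$ for $s\le0$. Put

$$v=u/Q,\qquad a(v)=-g(Qv),\qquad A(v)=\int_0^va .$$

The damping $a$ is convex and has a positive minimum $a_{\min}$ on $v\ge0$. The stationary density of $v$ is proportional to $e^{-A/2}$. We write $\nu[\cdot]$ for the average with density proportional to $ve^{-A/2}$.

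**Exact representation.** The generator of the process maps $zf(v)$ to $z(\mathcal M-a)f$, where $\mathcal M=4v\partial_v^2+(8-2va)\partial_v$. The operator $\mathcal M$ generates the squared radius $V_t$ of a four-dimensional diffusion, which is reversible with respect to $\nu$. By the Feynman–Kac formula,

$$\frac{C(t)}{C(0)}=\mathbb E_\nu\exp\Big(-\int_0^ta(V_{t'})\,dt'\Big).\tag{6}$$

Jensen's inequality, applied to the expectation and to the time average respectively, places this between $e^{-t\nu[a]}$ and $\nu[e^{-ta}]$. Integration by parts gives $\nu[a]=2Q/\langle u\rangle$. Therefore

$$\chi:=\frac{\langle u\rangle}{2Q}\le\Theta\le\nu[1/a]<\frac1{a_{\min}} .\tag{7}$$

The lower bound is the variance bound of Ref. [10]. It is also the value given by statistical linearization [5].

Equation (6) further gives $|\Theta-1/|\lambda||\le\nu[\,|a+\lambda|\,]/a_{\min}^2$. Hence $\Theta\to1/|\lambda|$ as $Q\to0$.

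Next, $\Theta=\nu[h]$, where $h=(a-\mathcal M)^{-1}1$ is smooth, positive and bounded. With $p=h+2vh'$, it satisfies

$$4vh''+8h'=ap-1 .\tag{8}$$

We need three properties of $h$.

*(i) The function $h$ is nondecreasing up to some $v_*\ge0$ and nonincreasing afterwards, and $p$ is bounded.*

The flux $j=4v^2e^{-A/2}h'$ obeys $j'=ve^{-A/2}(ah-1)$. It vanishes at $0$, and also at infinity because $h$ is bounded. Integration from infinity gives $j=O(ve^{-A/2})$, so $p$ is bounded.

Suppose $h'(v_1)<0<h'(v_3)$ with $v_1<v_3$. At a minimum $v_2$ of $h$ between these points, $j'\ge0$ and so $ah\ge1$. Follow $j$ from $v_1$ to its nearest zero on the left, and from $v_3$ to its nearest zero on the right (possibly infinity). On each side we meet a point with $j'<0$ and $h>h(v_2)$. At both points $a<1/h<a(v_2)$, which contradicts convexity. Finally, $h$ cannot be nondecreasing everywhere, because then $j\ge0$ and $j'>0$ for large $v$.

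*(ii) We have $p>0$ and $h'\ge-1/8$.*

The function $J=\sqrt v\,e^{-A/2}p$ vanishes at both ends and obeys $J'=e^{-A/2}(h-v)/(2\sqrt v)$. Suppose it has an interior minimum with $p\le0$. There $h=v$, and $J''$ has the sign of $h'-1=(p-h)/2v-1<0$, which is impossible. Thus $p>0$. Equation (8) now gives $4(v^2h')'\ge-v$, and hence $h'\ge-1/8$.

*(iii) For locally Lipschitz $\Phi$ whose derivative grows at most polynomially,*

$$\nu\big[2vp\,\Phi'+(h+3p-v)\Phi\big]=0 .\tag{9}$$

This follows by integrating $(v^{3/2}J\Phi)'$.

The choice $\Phi=1$ gives $\Theta<\nu[v]$, which is $O(Q^{-2/3})$ as $Q\to\infty$.

**Existence and size of the resonance.** Let $s>0$ and choose

$$Q_*=\frac s{12}\Big(|\lambda|-\frac{s^2}6\Big).$$

At this noise intensity $y=6u/s$ has density proportional to $e^{-y+\eta L(y)}$. Here $L=1-3y+\frac32y^2-\frac16y^3$ is the third Laguerre polynomial, and

$$0<\eta=\frac{s^2}{18|\lambda|-3s^2}<\frac23 .$$

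Write $e^x=1+x+x^2\psi(x)$. The function $\psi$ is positive and increasing, with $\psi(0)=\frac12$ and $\psi(\frac23)<\frac23$. By orthogonality of the Laguerre polynomials,

$$\int_0^\infty(y-1)e^{-y+\eta L}dy=\eta^2\int_0^\infty(y-1)L^2\psi(\eta L)e^{-y}dy .$$

On $[0,1]$ we have $L\le1$, so the negative part of the last integral is at most

$$\tfrac23\int_0^1(1-y)L^2dy=\tfrac23\cdot\tfrac{1313}{10080}<0.087 .$$

On $[4,5]$ the polynomial $L$ is concave and at least $7/3$. This interval alone contributes at least $\frac{49}{18}(4e^{-4}-5e^{-5})>0.107$. Thus $\langle y\rangle>1$, and Eq. (7) gives $\Theta(Q_*)>1/(|\lambda|-s^2/6)$.

The constant $1/6$ cannot be increased. With $f=su-u^2$, Eq. (7) gives

$$\lambda^2\big(\Theta-1/|\lambda|\big)\le\nu\big[f/(1-f/|\lambda|)\big].$$

Let $|\lambda|\to\infty$ at fixed $s$, along any sequence with $2Q/|\lambda|\to\sigma\in[0,\infty]$. The integrand is bounded above. For finite $\sigma$, the law of $u$ under $\nu$ tends to a gamma law of shape 2 and scale $\sigma$. The upper limit of the right side is then at most $2s\sigma-6\sigma^2\le s^2/6$. For $\sigma=\infty$ the mass escapes to the region $f<0$, and the upper limit is at most zero.

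Define the *contrast* of the resonance as $G=\max_D t_{cor}(D)/t_{cor}(0^+)$. We have proved the following.

**Result 1.** *For short delay, $t_{cor}$ tends to $4/(\pi|\varepsilon_\tau|)$ as $D\to0$ and to $0$ as $D\to\infty$. If $\mu\le0$, it stays below its zero-noise limit for all $D$. If $\mu>0$, coherence resonance occurs for every $\varepsilon_\tau<-\mu^2/8$, and*

$$\Big(1-\frac{\mu^2}{12|\varepsilon_\tau|}\Big)^{-1}<G<\Big(1-\frac{\mu^2}{8|\varepsilon_\tau|}\Big)^{-1}.\tag{10}$$

*The constant $1/12$ is optimal. The lower bound is already exceeded at*

$$D_*=\tfrac16\,\omega_0^2\mu\,\big(|\varepsilon_\tau|-\mu^2/12\big).$$

For the parameters of Ref. [4] this gives:

| Delay | $\varepsilon_\tau$ | Contrast | $D_*$ |
|---|---|---|---|
| $T/4$ | $-0.084$ | $1.32<G<1.60$ | $0.0053$ |
| $0$ | $-0.060$ | $1.53<G<2.09$ | $0.0033$ |
| $3T/4$ | $-0.036$ | $2.37<G<7.58$ | $0.0013$ |

The value $0.0033$ is close to the resonant intensity $0.003$ used in the simulations of Ref. [4]. At $\tau=T/4$, where no distinct maximum was seen, the short-delay equation still has a peak more than 32% above the zero-noise value.

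**The control law.** Perturb $a$ to $a_\delta=a-\delta v^n$ with $n=0$ or $1$. Equation (8) gives

$$h_\delta-h=\delta\,(a_\delta-\mathcal M_\delta)^{-1}(v^np).$$

This is uniformly $O(\delta)$, since $v^np\le\text{const}\cdot a_\delta$ and the resolvent maps $a_\delta$ to $1$. By reversibility, $\nu_\delta[h_\delta-h]=\delta\,\nu_\delta[v^nh_\delta p]$. Adding the variation of $\nu$, we obtain

$$2\,\partial_\lambda\Theta=2\nu[hp]+\operatorname{Cov}_\nu(h,v),\qquad \frac4Q\,\partial_s\Theta=4\nu[vhp]+\operatorname{Cov}_\nu(h,v^2).\tag{11}$$

The covariances can be negative. We will add identities of the form (9) that make both integrands pointwise positive.

Let $\tilde h(v)=h(\max(v,v_0))$ and $c=\nu[\tilde h]$. The difference $h(v_0)-c$ is continuous in $v_0$ and nonnegative at $v_0=v_*$. We can therefore choose $v_0\in[0,v_*]$ such that either $h(v_0)=c$, or $v_0=0$ and $h(0)\ge c$.

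Since $h-\tilde h$ is nondecreasing, replacing $h$ by $\tilde h$ can only lower the covariances in Eq. (11). We measure $h$, $p$ and $v$ in units of $c$, which preserves Eq. (9) and property (ii). Properties (i) and (ii) then imply, for $v>v_0$,

$$v\ge8(1-h),\qquad p-h\ge-v/4,\qquad p\le h\ \text{ wherever }h<1 .\tag{12}$$

Choose

$$\Phi_1=\tilde h-1-\tfrac16(2-3\tilde h)_+,\qquad \Phi_2=(\tilde h-1)(v+1)-(2-3\tilde h)_+ .$$

By Eq. (9) and $\nu[\tilde h-1]=0$, the two expressions in Eq. (11) are bounded below by positive multiples of $\nu[I_1]$ and $\nu[I_2]$, where

$$I_m=2m\,v^{m-1}hp+(\tilde h-1)(v^m-1)+2vp\,\Phi_m'+(h+3p-v)\Phi_m .$$

*Region $v<v_0$.* Only the first term survives, and it is positive.

*Region $v>v_0$, $h\ge2/3$.* Expanding and using Eq. (12),

$$I_1=(p+h-1)^2+(2h-1)p>0,$$

$$I_2=v\big[(p+h-1)^2+(6h-3)p\big]+p(p-h)+3(h-1)p+(h-1)^2\ge vp\big(6h-3-\tfrac58\big)>0 .$$

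*Region $h<2/3$.* The coefficient of $v$ in $I_1$ is positive. Inserting $v\ge8(1-h)$ gives

$$I_1\ge\tfrac16(3p+5h-4)^2+\tfrac13(1-h)(3-4h)>0 .$$

Also $I_2=vB_1+B_0$, with

$$B_1=(p+h-1)^2+(6h-3)p+2-3h,\qquad B_0=4p^2+(8h-9)p+(1-2h)^2 .$$

If $h\le\frac12$, then $v\ge4$, and both $B_1$ and $B_0$ decrease with $p$ on $[0,h]$. Setting $p=h$ gives $B_1\ge10h^2-10h+3>0$ and $I_2\ge56h^2-53h+13>0$.

If $h=\frac12+t$ with $0<t<\frac16$, then $B_1>0$ and $v\ge4-8t$. Hence

$$I_2\ge8(1-t)p^2-(3-8t)^2p+3-22t+40t^2-8t^3 .$$

The negative of the discriminant of this quadratic in $p$ is

$$15+64t-1472t^2+4608t^3-3840t^4\ \ge\ 15+64t-t(1472t-3968t^2)\ \ge\ 15-73t>0 .$$

So $I_2>0$ here too.

We conclude that $\partial_\lambda\Theta>0$ and $\partial_s\Theta>0$. Rescaling amplitude and time gives $\Theta(\alpha^2\lambda,\alpha s,\alpha^3Q)=\alpha^{-2}\Theta(\lambda,s,Q)$. Thus $G$ depends only on $s^2/|\lambda|$, and $\partial_s\Theta>0$ makes this dependence strictly increasing.

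**Result 2.** *For short delay, $\mu>0$ and $\varepsilon_\tau<-\mu^2/8$, the correlation time increases strictly with $\varepsilon_\tau$ at every noise intensity. So does the contrast $G$. For $K>0$ satisfying Eq. (4), both are largest exactly at $\tau=(n+\frac34)T$ and smallest exactly at $\tau=(n+\frac14)T$.*

## V. Noise-induced oscillations: arbitrary delay

We now return to Eq. (2) with the delay retained and $\lambda=\varepsilon/2$.

**Decay of correlations.** Call a smooth function *tame* if it and its derivatives grow at most polynomially. Let $X$ be a product of tame functions of finitely many values $z(t_i)$. Let $\mathcal F_j$ be the history up to the integer time $j$, and put $\Delta_jX=\mathbb E[X|\mathcal F_{j+1}]-\mathbb E[X|\mathcal F_j]$.

Following the idea of Ref. [12], take a copy $z'$ that equals $z$ up to time $j$ and has independent noise on $[j,j+1]$. Afterwards, let the two be driven by Wiener processes of their joint filtration. Both copies have the stationary law, and $\Delta_jX=\mathbb E[X-X'|\mathcal F_{j+1}]$. Therefore

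$$\|\Delta_jX\|_2\le\|X-X'\|_2,\qquad |\operatorname{Cov}(X,Y)|\le\sum_j\|\Delta_jX\|_2\|\Delta_jY\|_2 .\tag{13}$$

The second inequality also requires $\mathbb E[X|\mathcal F_j]\to\langle X\rangle$ as $j\to-\infty$. In both applications below, this follows from the same contraction estimate started from two independent histories.

Put $r=|z-z'|$ and $u'=|z'|^2$. The component of $g(u)z-g(u')z'$ along $z-z'$ is at most

$$r\big[\lambda+\tfrac32|s|(u+u')-\tfrac12(u^2+u'^2)\big].\tag{14}$$

The bracket is at most some $M_0>0$. Since $r^2\le2(u+u')$, it is at most $-1$ when $r$ exceeds some $r_0$.

Fix $Q>0$ and let $k$ be small. Below, $M$ denotes constants independent of $k,\tau,\beta$ and locally uniform in $\lambda,s$. Define a concave function $\rho$ by

$$\rho(0)=0,\qquad \rho'(r)=e^{-\zeta r^2}+2\gamma,\qquad \zeta=\frac{M_0+1}{4Q},\qquad \gamma=\tfrac12e^{-\zeta r_0^2}.$$

Then $2\gamma r\le\rho\le2r$ and $r\rho'\ge\gamma\rho$. For $r\le r_0$ we also have $4Q\rho''+M_0r\rho'\le-r\rho'$.

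After time $j+1$ we use the coupling of Ref. [11]. The noises are mirror images for $r\ge\delta$, equal for $r\le\delta/2$, and interpolated in between. Itô's formula for $m=\langle\rho(r)\rangle$ gives

$$\dot m\le-\gamma m+(k/\gamma)\,m(t-\tau)+O(\delta).$$

Moreover, $m=0$ before time $j$, and $m\le M$ on $[j,j+1]$. Convolution of $e^{-\gamma t}$ with $e^{-\gamma t/2}$ is at most $(2/\gamma)e^{-\gamma t/2}$. Iterating the integrated inequality therefore yields

$$m(j+t)\le M\sum_{n\ge0,\ n\tau\le t}(2k/\gamma^2)^ne^{-\gamma(t-n\tau)/2}+O(\delta).$$

By Hölder's inequality and Eq. (3),

$$\|X-X'\|_2\le M\sum_i\|r(t_i)\|_4\le M\sum_im(t_i)^{1/8}.$$

Insert this into the first inequality of Eq. (13), let $\delta\to0$, and sum over $j$. If $Y$ depends on the times $t'_l$, we obtain

$$|\operatorname{Cov}(X,Y)|\le M\sum_{i,l}\Gamma(t_i-t'_l),\qquad \Gamma(t)=\sum_{n\in\mathbb Z}q^{|n|}e^{-\alpha|t-n\tau|},\tag{15}$$

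with $q=(2k/\gamma^2)^{1/8}$ and $\alpha=\gamma/16$. Uniformly in $\tau$, the function $\Gamma$ differs from $e^{-\alpha|t|}$ by $O(q)$ in both $L^1$ and $L^\infty$.

**Weak feedback.** A subscript $0$ now refers to $k=0$, and $\mathcal P_t$ is the semigroup of that process. For tame $f$, the function $\mathcal P_tf-\langle f\rangle_0$ and each of its derivatives are bounded by $e^{-\alpha t}$ times a polynomial. For the function itself this is the coupling estimate with $k=0$. For the derivatives it follows by applying the Bismut–Elworthy–Li formula over one unit of time [14].

Put $\eta=q+e^{-\alpha\tau/2}$ and $\hat f=\int_0^\infty(\mathcal P_tf-\langle f\rangle_0)dt$. Stationarity of $\hat f(z)$ and Eq. (15) give

$$\langle f\rangle-\langle f\rangle_0=\big\langle\nabla\hat f(z(0))\cdot\kappa z(-\tau)\big\rangle=O(k\eta).\tag{16}$$

With $\varphi_t=\mathcal P_tz$, Itô's formula gives the exact identity

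$$C(t)=\langle\varphi_t(z)z^*\rangle+\int_0^t\Big\langle\big[\kappa z(t'-\tau)\,\partial_z\varphi_{t-t'}+\kappa^*z^*(t'-\tau)\,\partial_{z^*}\varphi_{t-t'}\big]z^*(0)\Big\rangle dt',\tag{17}$$

where the derivatives are evaluated at $z(t')$. By Eq. (16), the first term is $C_0(t)+O(k\eta e^{-\alpha t})$.

Split each derivative into its mean and a centered part. The mean of $\partial_{z^*}\varphi_t$ vanishes by rotation invariance. Up to $O(k\eta e^{-\alpha t})$, the mean of $\partial_z\varphi_t$ is

$$R(t)=\langle\partial_z\varphi_t\rangle_0=-\dot C_0(t)/2Q,$$

as integration by parts against the stationary density shows. In particular, $\int_0^\infty R\,dt=\chi_0=\langle u\rangle_0/2Q$.

Apart from the factor $ke^{-\alpha(t-t')}$, each centered part contributes an average $N$ of three centered variables, taken at the times $t'$, $t'-\tau$ and $0$. Any one of the three can be split off in Eq. (15), so

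$$|N|\le M\min\big\{\Gamma(t')+\Gamma(t'-\tau),\ \ \Gamma(\tau)+\Gamma(t'),\ \ \Gamma(\tau)+\Gamma(t'-\tau)\big\}.$$

The last two entries bound the minimum by $M\eta$ for all $t'$. Combined with the first entry, this bounds its integral over $t'$ by $M\sqrt\eta$.

Since $\|C\|_1\le M$, Eq. (17) now shows that $\|C-C_0\|_1=O(k)$. The remaining term is $\kappa\int_0^tR(t-t')C(t'-\tau)dt'$. In it we may replace $C$ by $C_0$ and extend the integral to $-\infty$, at a cost $O(k\eta)$ in $L^1$. With $c_0=C_0/C_0(0)$ we arrive at

$$\int_0^\infty\Big|\frac{C(t)}{C(0)}-c_0(t)-\kappa E(t-\tau)\Big|dt\le Mk\sqrt\eta,\qquad E(t)=\int_0^\infty R(t')c_0(t-t')\,dt' .\tag{18}$$

In particular, $|\Theta-\Theta_0|\le Mk$ for all $\tau$ and $\beta$.

The process without feedback is reversible, and its confining potential gives a discrete spectrum. Hence $c_0$ is a positive sum of decaying exponentials, with leading term $we^{-\Lambda|t|}$. It follows that the echo $E$ is positive, that $\int E\,dt=2\chi_0\Theta_0$, and that $e^{\Lambda t}E(t)\to\infty$ as $t\to\infty$.

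As $k\to0$ and $\tau\to\infty$, Eq. (18) gives

$$\frac{\Theta-\Theta_0}{k}=\int_{-\tau}^\infty\Big(\Big|\frac{c_0(t+\tau)}k+e^{i\beta}E(t)\Big|-\frac{c_0(t+\tau)}k\Big)dt+o(1).$$

The integrand is bounded in modulus by $E$. With $\ell=ke^{\Lambda\tau}$, we have $c_0(t+\tau)/k\sim we^{-\Lambda t}/\ell$. Define

$$F(\ell,\beta)=\int_{-\infty}^\infty\Big(\Big|\frac{we^{-\Lambda t}}\ell+e^{i\beta}E(t)\Big|-\frac{we^{-\Lambda t}}\ell\Big)dt .$$

Every sequence has a subsequence along which $\ell$ converges in $[0,\infty]$ and $\beta$ converges. Dominated convergence along such subsequences shows that $(\Theta-\Theta_0)/k-F\to0$.

The function $y\mapsto|y+e^{i\beta}E|-y$ is nonincreasing, from $E$ at $y=0$ to $E\cos\beta$ at infinity. The decrease is strict for $\beta\ne0,\pi$. For $\beta=\pi$ it is strict where $y<E$, which in the integral above holds for all large $t$. This proves the following.

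**Result 3.** *Fix $\lambda$, $s$ and any noise intensity $Q>0$. As $k\to0$ and $\tau\to\infty$, with no relation between them and uniformly in $\beta$,*

$$\Theta=\Theta_0+kF(ke^{\Lambda\tau},\beta)+o(k).\tag{19}$$

*For $\beta=0$, $F$ equals $2\chi_0\Theta_0$. For other phases it increases strictly with $\ell$, from $2\chi_0\Theta_0\cos\beta$ to $2\chi_0\Theta_0$. If $\cos\beta<0$, it has a unique zero $\ell_\beta$, and suppression changes to enhancement at*

$$\tau_c=\Lambda^{-1}\ln(\ell_\beta/k)+o(1).\tag{20}$$

Since $F(\ell,\beta)\ge F(\ell,\pi)$, every phase enhances coherence beyond the critical delay for $\beta=\pi$. This includes the delays $(n+\frac14)T$ and $nT/2$. The periodic rule of Ref. [4] therefore does not extend to all $n$, and it fails while $K\tau$ is still small. The reason is that the echo can cancel the tail of $c_0$ only as long as the two overlap.

For the linear oscillator, $\Lambda=|\lambda|$, $w=1$ and $E=(t_++1/2\Lambda)e^{-\Lambda|t|}$, which gives $\ell_\pi=2|\lambda|$. With the parameters of Ref. [4] this suggests a reversal after about nine periods. The figure is only indicative, because neither noise nor feedback is asymptotically weak there.

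**Feedback of finite strength.** Finally, fix $s>0$, any $k$ satisfying Eq. (4), and any $\tau$ and $\beta$. Constants may now depend on these parameters.

*Strong noise.* Rescale $z$ by $Q^{1/6}$ and time by $Q^{-2/3}$. The noise intensity becomes $1$, while the rescaled $\lambda$, $s$ and $k$ tend to zero as $Q\to\infty$. Equation (15) thus bounds the rescaled $\|C\|_1$.

The rescaled $C(0)$ stays away from zero. Indeed, Itô's formula gives $1\le M\langle u+u^3\rangle$, and $\langle u^3\rangle^2\le\langle u\rangle\langle u^5\rangle$. Hence $\Theta=O(Q^{-2/3})$ and $P=O(Q^{-4/3})$.

*Weak noise.* Equation (3) gives $\langle u^n\rangle\le n!\,(2Q/b)^n$. Let $z^{(0)}$ solve the linearized equation with the same noise, and put $\sigma=\langle|z^{(0)}|^2\rangle$, which is proportional to $Q$. Let $\mathcal H$ denote convolution with the impulse response of Eq. (5). Then $z=z^{(0)}+\mathcal H(suz-u^2z)$, and one iteration gives

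$$\|z-z^{(0)}-z^{(1)}\|_2=O(Q^{5/2}),\qquad z^{(1)}=s\,\mathcal H\big(|z^{(0)}|^2z^{(0)}\big).\tag{21}$$

In particular, $C(t)/Q$ tends pointwise to its linear value.

To obtain convergence in $L^1$, we use Eq. (13) with identical noises after time $j+1$. Let $\gamma'>0$ solve $\gamma'+ke^{\gamma'\tau}=|\lambda|$, and set

$$Z=r(t)+k\int_{t-\tau}^te^{\gamma'(t'+\tau-t)}r(t')\,dt' .$$

By Eq. (14), $\dot Z\le[-\gamma'+\frac32s(u+u')]Z$. Counting $t$ from $j+1$, Hölder's inequality gives

$$\|r(t)\|_2\le M\sqrt Q\,e^{-\gamma't}\Big\langle\exp\Big(12s\int_0^tu\,dt'\Big)\Big\rangle^{1/4}.$$

The functional $U$ of Sec. III obeys $dU\le(4Q-2bu)dt+d\mathcal N$, where the martingale $\mathcal N$ has quadratic variation $8Q\int u\,dt$. With $\theta=12s/b$, this gives

$$12s\int_0^tu\,dt'\le\theta U(0)+4\theta Qt+\Big[\theta\mathcal N_t-\theta b\int_0^tu\,dt'\Big].$$

For $Q\le b/4\theta$, the exponential of the bracket is a supermartingale. The moment bounds keep $\langle e^{\theta U(0)}\rangle$ bounded for small $Q$. Thus $\|r(t)\|_2\le M\sqrt Q\,e^{-\gamma't/2}$, and Eq. (13) gives $|C(t)|\le MQe^{-\gamma'|t|/2}$. Consequently $P$ and $\Theta$ tend to their linear values as $Q\to0$.

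It remains to find the direction of approach. By Wick's theorem, $|z^{(0)}|^2z^{(0)}-2\sigma z^{(0)}$ is uncorrelated with $z^{(0)}$ at all lags. The spectrum of $z^{(0)}+z^{(1)}$ is therefore $4Q|H|^2|1+2s\sigma H|^2$ plus a nonnegative term of total power $O(Q^3)$.

Let $H_*$ be the value of $H$ at a maximum of $|H|$. Apply an ideal band-pass filter of width $Q$ centered at that frequency. The filter does not increase the mean square of the remainder in Eq. (21). The triangle inequality then yields

$$P\ge|H_*|^2\big(1+4s\sigma\operatorname{Re}H_*\big)-O(Q^{3/2}).\tag{22}$$

By Eq. (5), this exceeds $P(0^+)=|H_*|^2$ for small $Q$.

For $\beta=0$ we can say more. The general bound $\Theta\ge2QP/C(0)$ is then an equality for the linear equation, and $H_*=H(0)>0$. Equation (21) gives $C(0)=\sigma(1+4s\sigma\bar H)+O(Q^3)$, where $\bar H<H(0)$ is the mean of $\operatorname{Re}H$ with weight $|H|^2$. Therefore

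$$\Theta\ge\Theta(0^+)\big[1+4s\sigma\,(H(0)-\bar H)\big]-O(Q^{3/2}).$$

**Result 4.** *If $\mu>0$ and $\varepsilon+\mu^2/8+K/\omega_0<0$, the spectral peak $P$ shows coherence resonance for every delay and every feedback phase. The correlation time shows it for every delay when $\beta=0$. It also shows it for all delays and phases when $k$ is below a positive bound that depends only on $\lambda$ and $s$.*

For the last statement, Result 1 gives $\Theta_0(Q_*)>\Theta_0(0^+)$. Feedback changes the left side by $O(k)$, by Eq. (18), and the right side by $O(k)$, by the expansion of the impulse response in $\kappa$. Both estimates are uniform in $\tau$ and $\beta$, so the inequality persists for small $k$.

## VI. Conclusion

For short delay, the amplitude equation shows coherence resonance throughout the monostable subcritical regime and never in the supercritical one. Its contrast obeys the bounds of Eq. (10), and the control rule of Semenov et al. holds exactly at every noise intensity. With the delay retained, two features of that rule change. Feedback satisfying Eq. (4) never removes the resonance of the spectral peak. Weak feedback reduces the correlation time only up to the logarithmic delay of Eq. (20), beyond which every phase increases it. This reversal could be tested with the circuit of Ref. [4] by lengthening the delay.

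We have not bounded the error of averaging Eq. (1), nor shown that the optimal noise intensity is unique. The reversal is proved for weak feedback only. For stronger feedback at a general phase, the resonance is established for the spectral peak and remains open for the correlation time.

## References

1. G. Hu, T. Ditzinger, C. Z. Ning, and H. Haken, Phys. Rev. Lett. **71**, 807 (1993); A. Pikovsky and J. Kurths, Phys. Rev. Lett. **78**, 775 (1997).
2. O. Ushakov, H.-J. Wünsche, F. Henneberger, I. Khovanov, L. Schimansky-Geier, and M. Zaks, Phys. Rev. Lett. **95**, 123903 (2005).
3. A. Zakharova, T. Vadivasova, V. Anishchenko, A. Koseska, and J. Kurths, Phys. Rev. E **81**, 011106 (2010); A. Zakharova, A. Feoktistov, T. Vadivasova, and E. Schöll, Eur. Phys. J. Spec. Top. **222**, 2481 (2013).
4. V. Semenov, A. Feoktistov, T. Vadivasova, E. Schöll, and A. Zakharova, Chaos **25**, 033111 (2015), arXiv:1412.1361.
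5. P. M. Geffert, A. Zakharova, A. Vüllings, W. Just, and E. Schöll, Eur. Phys. J. B **87**, 291 (2014).
6. N. Janson, A. Balanov, and E. Schöll, Phys. Rev. Lett. **93**, 010601 (2004); J. Pomplun, A. Amann, and E. Schöll, Europhys. Lett. **71**, 366 (2005); A. Pototsky and N. Janson, Phys. Rev. E **76**, 056208 (2007).
7. X. Porte, O. D'Huys, T. Jüngling, D. Brunner, M. C. Soriano, and I. Fischer, Phys. Rev. E **90**, 052911 (2014).
8. A. Ryabov and V. V. Semenov, arXiv:2603.24210 (2026).
9. W. Nadler and K. Schulten, Z. Phys. B **72**, 535 (1988).
10. A. Dechant, J. Garnier-Brun, and S.-i. Sasa, arXiv:2303.13038 (2023).
11. A. Eberle, Probab. Theory Relat. Fields **166**, 851 (2016); for path-dependent equations see X. Huang and X. Ma, arXiv:2411.03104 (2024).
12. W. B. Wu, Proc. Natl. Acad. Sci. USA **102**, 14150 (2005).
13. M. Hairer, J. C. Mattingly, and M. Scheutzow, Probab. Theory Relat. Fields **149**, 223 (2011).
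14. S. Cerrai, *Second Order PDE's in Finite and Infinite Dimension*, Lecture Notes in Mathematics 1762 (Springer, 2001).
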